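\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\GW}{\mathcal{GW}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\on}{\ \mathrm{on}\ }
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Met}{Met}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator*{\colim}{colim}

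\title[Hermitian $K$-theory and the depth of invariants]{Hermitian $K$-theory of regular rings with involution and the depth of invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Hermitian $K$-theory space of a finite dimensional regular Noetherian ring with an arbitrary involution is homotopy invariant if and only if the depth of the ring of invariants exceeds half the height at every non-minimal prime where the involution is wild.
More precisely, a single Tor computation bounds the degrees in which genuine symmetric and symmetric forms have different $K$-theory, and gives the highest degree in which homotopy invariance fails.
For the polynomial ring $\Z[z_1,\bar z_1,\dots,z_m,\bar z_m]$, homotopy invariance holds precisely when $m\leq 4$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $R$ be a commutative ring with an involution $\sigma:r\mapsto \bar r$, and let $M$ be an invertible $R$-module with a semi-linear involution, for instance $M=R$.
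The Hermitian $K$-theory space $\GW(R,M)$ is the group completion of the groupoid of non-degenerate $M$-valued Hermitian forms on finitely generated projective $R$-modules.
We give $R[x]$ the involution with $\bar x=x$, and we call $\GW(R,M)$ {\em homotopy invariant} if the map
$$\GW(R,M)\longrightarrow \GW(R[x],M[x])$$
is an equivalence.
For regular rings in which $2$ is a unit, homotopy invariance goes back to Karoubi \cite{Kar75} and holds whatever the involution.
This article determines when it holds without inverting $2$.

By \cite{CDH+I}, \cite{CDH+II}, \cite{HS21}, the space $\GW(R,M)$ is the infinite loop space of the case $r=0$ of the spectra $GW^{[r]}(R,M)$ of $r$-shifted {\em genuine symmetric} forms.
These map to the spectra $KO^{[r]}(R,M)$ of $r$-shifted (homotopy) {\em symmetric} forms, and there is a corresponding map of $L$-theory spectra
\begin{equation}
\label{eq:comparison}
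L^{gs}(R,M)\longrightarrow L^s(R,M).
\end{equation}
If $R$ is regular of dimension $d$, then (\ref{eq:comparison}) is an isomorphism in degrees $\geq d-1$ \cite{CDH+III}.
Schlichting \cite{Sch25} made this bound independent of $d$, and deduced homotopy invariance of $\GW$, when the involution on $R$ is trivial and $R$ contains a field or is smooth over a Dedekind domain.
As he points out, his comparison theorem is false for general involutions, because the bound of \cite{CDH+III} is attained for the group ring $\F_2[\Z^d]$ \cite[Example 1.3.11]{CDH+III}.

It turns out that the behaviour of a general involution is governed by the singularities of its ring of invariants.
Call a prime $\p$ of $R$ {\em wild} if it contains $2$ and all elements $r-\bar r$.
For such a prime, denote by $\depth_\p M^\sigma$ the depth of the $R^\sigma$-module of invariants $M^\sigma$ at the prime $\p\cap R^\sigma$.
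It is defined by local cohomology, so $R^\sigma$ need not be Noetherian; see Section \ref{sec:depth}.
Our main result is the following; see Theorem \ref{thm:CriterionText} in the text.

\begin{theorem}
\label{thm:Criterion}
Let $R$ be a regular Noetherian commutative ring of finite Krull dimension with an arbitrary involution.
Then $\GW(R,M)$ is homotopy invariant if and only if
$$\depth_\p M^\sigma>\tfrac12\hgt\p$$
for every wild prime $\p$ of positive height.
\end{theorem}

The condition holds when $M^\sigma$ is Cohen-Macaulay, and it holds for every involution when $\dim R\leq 3$.

Theorem \ref{thm:Criterion} is a special case of a statement about all degrees and all shifts.
The Tate construction $M^{tC_2}$ is a complex of $R$-modules, where $r\in R$ acts on the Tate cohomology groups through its norm $r\bar r$.
Put
$$C=\tau_{<0}M^{tC_2},\hspace{6ex} t(R,M)=\sup\{i\mid \pi_i(\sigma^*C\otimes^L_RC)\neq 0\}.$$
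For regular $R$, Proposition \ref{prop:Depth} computes $t(R,M)$ in terms of depth, and the condition in Theorem \ref{thm:Criterion} says that $t(R,M)\leq 1$.
The following is Theorem \ref{thm:RangeText} below.

\begin{theorem}
\label{thm:Range}
Let $R$ be as in Theorem \ref{thm:Criterion}, let $t=t(R,M)$, and let $r\in\Z$.
\begin{enumerate}
\item
The map $GW^{[r]}_n(R,M)\to KO^{[r]}_n(R,M)$ is an isomorphism for $n>t+r$ and a monomorphism for $n=t+r$.
\item
The map $GW^{[r]}_n(R,M)\to GW^{[r]}_n(R[x],M[x])$ is an isomorphism for $n>t+r-2$.
If $t\neq-\infty$, then its cokernel in degree $n=t+r-2$ is not finitely generated.
\end{enumerate}
\end{theorem}

Part (1) holds for every ring, commutative or not, over which the Tate cohomology of $M$ has finite flat dimension; see Theorem \ref{thm:MainLText}.
One always has $t\leq d-2$, which is the bound of \cite{CDH+III}.
For the trivial involution on a regular domain in which $2$ is not a unit, $t$ is $-2$ or $-3$ (Corollary \ref{cor:Trivial}).
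These values give the bounds of \cite{Sch25}, with no condition on ramification.

Part (2) locates the highest degree of failure for every $R$.
We do not determine in which of the lower degrees homotopy invariance fails.
That it can fail in degree zero is visible for $\F_2[\Z^4]$ from the splitting theorem of \cite{MR90}.
It also fails for polynomial rings, and we obtain the exact threshold; see Corollary \ref{cor:SwapText}.
We omit $M$ from the notation when $M=R$.

\begin{corollary}
\label{cor:Swap}
Let $R_m=\Z[z_1,\bar z_1,\dots,z_m,\bar z_m]$ be the polynomial ring in $2m$ variables with the involution exchanging $z_i$ and $\bar z_i$.
If $m\leq 4$, then
$$\GW(\Z)\simeq\GW(R_m)\simeq\GW(R_m[x]).$$
If $m\geq5$, then the cokernel of the map of classical Witt groups of Hermitian forms $W(R_m)\to W(R_m[x])$ is not finitely generated.
\end{corollary}

The proofs do not use the Gersten type argument of \cite{Sch25}.
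We start from a formula for the cofibre of (\ref{eq:comparison}) as an equaliser (Proposition \ref{prop:Relative}).
The idea of that formula is due to Weiss \cite{Wei85}; see also \cite[\S2]{Ran92}.
A version for Poincar\'e categories belongs to announced work of Harpaz, Nikolaus and Shah, discussed in \cite{DMP21} and \cite{Rea24}; we include a proof.
The highest homotopy group of the equaliser is the kernel of an operator which, over $R[x]$, is the identity minus a Cartier operator (Lemma \ref{lem:Cartier}).
Operators of this kind occur in the calculation of the $\mathrm{UNil}$ groups of $\Z$ in \cite{CR05}, \cite{BR06}.
The passage from group cohomology to the depth of invariants is in the spirit of Ellingsrud and Skjelbred \cite{ES80}.
Finally, we need homotopy invariance of $L^s$ for arbitrary involutions (Proposition \ref{prop:LsHtpy}).
For the trivial involution this is proved in \cite{CHN}, and we follow the d\'evissage method used there and in \cite{CDH+III}.

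\section{The relative $L$-groups}

{\em Complexes are graded homologically, tensor products are derived, and $\hom$ denotes the mapping spectrum.}
We write $\sup K$ for the supremum of the $i$ with $\pi_iK\neq0$, and we call $K$ {\em $n$-truncated} if $\sup K\leq n$.
\vspace{1ex}

Let $(\cC,\Q)$ be a Poincar\'e category \cite{CDH+I} with duality $D$ and bilinear part $B(X,Y)=\hom(X,DY)$.
A form $q\in\Omega^\infty\Q(Y)$ has an adjoint $q_\sharp:Y\to DY$.
The metabolic category $\Met(\cC,\Q)$ is the category of arrows $U\to Y$ in $\cC$, with the quadratic functor $\Q_{met}(U\to Y)=\fib(\Q(Y)\to\Q(U))$.
A Poincar\'e object of $\cC$ is {\em metabolic} if it lifts along the target functor $\Met(\cC,\Q)\to(\cC,\Q)$.
The group $L_0(\cC,\Q)$ is the monoid of Poincar\'e objects modulo the metabolic ones, and $L_n(\cC,\Q)=L_0(\cC,\Q^{[-n]})$ where $\Q^{[r]}=\Sigma^r\Q$ \cite[\S2.3]{CDH+I}.
These are the homotopy groups of a spectrum $L(\cC,\Q)$.
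The functor $L$ commutes with filtered colimits, vanishes on metabolic categories, and takes Poincar\'e-Verdier sequences to fibre sequences \cite[\S4.4]{CDH+II}.

Fix a map $\Q'\to\Q$ of Poincar\'e structures on $\cC$ which is an equivalence on bilinear parts.
Its cofibre is an exact functor.
So there is an object $C\in\Ind(\cC)$ and a fibre sequence
$$\Q'\longrightarrow\Q\stackrel{\lambda}{\longrightarrow}\hom(-,C).$$
For an object $\omega:Z\to C$ of the filtered category $\cC_{/C}$, we set
$$\Phi(Z,\omega)=\fib\bigl(\Q(DZ)\longrightarrow\hom(DZ,C):\ q\mapsto\omega\circ q_\sharp-\lambda(q)\bigr).$$
This is a covariant functor of $(Z,\omega)$, and we denote its colimit by $E$.

Let $\cM=\cM(\Q'\to\Q)$ be the pullback of the split Poincar\'e-Verdier projection $\Met(\cC,\Q^{[1]})\to(\cC,\Q^{[1]})$ along $(\cC,\Q'^{[1]})\to(\cC,\Q^{[1]})$.
Since such projections are stable under pullback \cite[\S1.2]{CDH+II}, we have
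\begin{equation}
\label{eq:LM}
L(\cM)\simeq\cof\bigl(L(\cC,\Q')\to L(\cC,\Q)\bigr).
\end{equation}

\begin{lemma}
\label{lem:Thom}
The space of Poincar\'e objects of $\cM$ is equivalent to the space of triples $(Z,\omega,u)$ with $(Z,\omega)\in\cC_{/C}$ and $u\in\Omega^\infty\Phi(Z,\omega)$.
The equivalence is natural in $(\cC,\Q'\to\Q)$.
\end{lemma}

\begin{proof}
Let $W\to X$ be an arrow in $\cC$ with fibre $Y$.
The algebraic Thom isomorphism \cite[\S2.4]{CDH+I} says that
$$(\Q^{[1]})_{met}(W\to X)=\cof(\Q(X)\to\Q(W))\simeq\Q(Y)\times_{B(Y,Y)}B(W,Y),$$
and that a point of this spectrum is Poincar\'e if and only if its component $W\to DY$ is an equivalence.
Thus, a Poincar\'e object of $\Met(\cC,\Q^{[1]})$ is the same as an object $Y$ with a form $q\in\Omega^\infty\Q(Y)$, and the map $Y\to W$ is then $q_\sharp:Y\to DY$.

The quadratic functor of $\cM$ sends $W\to X$ to $\cof(\Q'(X)\to\Q(W))$.
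The map $\lambda$ induces a square
$$\begin{array}{ccc}
\cof(\Q'(X)\to\Q(W))&\longrightarrow&\hom(W,C)\\
\downarrow&&\downarrow\\
\cof(\Q(X)\to\Q(W))&\longrightarrow&\hom(Y,C)
\end{array}$$
which is cartesian, since it induces the identity of $\hom(X,C)$ on vertical fibres.
Hence, a lift of $(Y,q)$ to a Poincar\'e object of $\cM$ is a map $\omega:DY\to C$ together with a homotopy $\omega\circ q_\sharp\simeq\lambda(q)$.
Now put $Z=DY$.
\end{proof}

\begin{proposition}
\label{prop:Relative}
For all $n\in\Z$, there are isomorphisms
$$\pi_n\cof\bigl(L(\cC,\Q')\to L(\cC,\Q)\bigr)\cong\pi_nE$$
which are natural in $(\cC,\Q'\to\Q)$.
\end{proposition}

\begin{proof}
Shifting $\Q'$ and $\Q$ shifts $D$, $C$ and $E$ by the same amount, so we can assume $n=0$.
Sending a triple $(Z,\omega,u)$ to the class of $u$ defines a surjection $\theta$ from the monoid of Poincar\'e objects of $\cM$ to $\pi_0E$.
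It is additive, because an orthogonal sum is given by $Z_1\oplus Z_2\to C$ with the sum of the images of $u_1$ and $u_2$.
In view of (\ref{eq:LM}), it remains to show that a Poincar\'e object is metabolic if and only if $\theta$ sends it to zero.

The functor $\Met$ commutes with shifts and pullbacks.
The iterate $\Met\Met$ is the category of commutative squares with the total fibre of $\Q$, so it is symmetric in its two directions.
Hence, there is an equivalence over $\cM$
$$\Met(\cM)\simeq\cM(\Q'_{met}\to\Q_{met}).$$
We describe the Poincar\'e objects of the right hand side by Lemma \ref{lem:Thom}.
The cofibre of $\Q'_{met}\to\Q_{met}$ is the functor $(U\to Y)\mapsto\hom(Y/U,C)$, which is represented by the arrow $0\to C$.
The dual of $U\to Y$ is the arrow $D(Y/U)\to DY$, whose cofibre is $DU$.
So, a map from this dual to $0\to C$ is a map $\omega_1:DU\to C$.
With $Z=DY$ and $Z_1=DU$, these data amount to a morphism $(Z,\omega)\to(Z_1,\omega_1)$ in $\cC_{/C}$.

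For $q\in\Q_{met}(U\to Y)$, the map that $q_\sharp$ induces on cofibres is the map $Y/U\to DU$ given by $Y\to DY\to DU$ and its null-homotopy on $U$.
Therefore, the spectrum $\Phi$ attached to our data is
$$\fib\bigl(\Phi(Z,\omega)\to\Phi(Z_1,\omega_1)\bigr).$$
It follows that $(Z,\omega,u)$ is metabolic if and only if some morphism in $\cC_{/C}$ sends the class of $u$ to zero.
Since $\cC_{/C}$ is filtered, this is the condition $\theta(Z,\omega,u)=0$.
\end{proof}

\section{Some top degree computations}
\label{sec:top}

In this section, $R$ is an associative ring and $M$ is an invertible module with involution over $R$ in the sense of \cite{CDH+I}, \cite{CDH+III}.
In particular, $M$ is an $R\otimes R$-module; in the setting of the introduction, $(r\otimes s)m=r\bar sm$.
On the category $D^p(R)$ of perfect complexes, we have
$$B(X,Y)=\hom_{R\otimes R}(X\otimes Y,M),\hspace{4ex}\Q^s(X)=B(X,X)^{hC_2}.$$
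The exact functor $B(X,X)^{tC_2}$ is represented by the $R$-module spectrum $M^{tC_2}$, and $r\in R$ acts on $\pi_{-i}M^{tC_2}=\hat H^i(C_2,M)$ through $r\otimes r$.
With $C=\tau_{<0}M^{tC_2}$, the genuine symmetric structure is given by the fibre sequence
$$\Q^{gs}(X)\longrightarrow\Q^s(X)\stackrel{\lambda}{\longrightarrow}\hom_R(X,C),$$
in which $\lambda$ factors through $B(X,X)^{tC_2}$ \cite[\S\S3.2, 4.2]{CDH+I}.
As in \cite{Sch25}, we denote by $HL(R,M)$ the fibre of $L^{gs}(R,M)\to L^s(R,M)$.

The functor
$$Z\boxtimes Z'=B(DZ,DZ')=\hom_R(DZ,Z')$$
is symmetric and exact in each variable, and we extend it by filtered colimits to all complexes.
Explicitly, $Z\boxtimes Z'=\bar Z\otimes_RZ'$, where $Z\mapsto\bar Z$ is the equivalence from left to right modules given on perfect complexes by $\hom_R(DZ,R)$.
In the setting of the introduction, $\bar Z=\sigma^*Z\otimes_RM^{-1}$.
We define
$$P=C\boxtimes C,\hspace{6ex}t=t(R,M)=\sup P.$$
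The symmetry of $\boxtimes$ is an action of $C_2$ on $P$, whose generator we call $\iota$.
For the rest of this section we make the following assumption.
\begin{equation}
\label{eq:Flat}
\text{The $R$-modules $\hat H^0(C_2,M)$ and $\hat H^1(C_2,M)$ have finite flat dimension.}
\end{equation}

\begin{lemma}
\label{lem:Continuous}
We have $t<\infty$, and the map $\colim_{Z\to C}(Z\boxtimes Z)^{hC_2}\to P^{hC_2}$ is an equivalence, where $Z$ runs over $D^p(R)_{/C}$.
\end{lemma}

\begin{proof}
Let $c$ bound the flat dimensions in (\ref{eq:Flat}).
Every complex is the colimit of its connective covers $\tau_{\geq-k}$.
So, if $N$ is a $j$-truncated complex of right modules, then $N\otimes_RC$ is $(j+c-1)$-truncated.
In particular, $t\leq c-2$.

A map $Z\to C$ from a perfect complex is a class in $\pi_0(Z^\vee\otimes_RC)$, where $Z^\vee=\hom_R(Z,R)$.
Since $(\tau_{\leq-c}Z^\vee)\otimes_RC$ is $(-1)$-truncated, the class lifts to $(\tau_{>-c}Z^\vee)\otimes_RC$.
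The complex $\tau_{>-c}Z^\vee$ is a filtered colimit of $(1-c)$-connective perfect complexes.
Hence, $Z\to C$ factors through a bounded complex of finitely generated projective modules concentrated in degrees $\leq c-1$.
Such complexes therefore span a cofinal filtered subcategory of $D^p(R)_{/C}$.
On that subcategory, $Z\boxtimes Z$ is $(2c-2)$-truncated.
Homotopy fixed points for $C_2$ commute with filtered colimits of uniformly truncated spectra, and the lemma follows.
\end{proof}

The map $\lambda$ is a natural transformation $(Z\boxtimes Z)^{hC_2}\to Z\boxtimes C$ of functors of the perfect complex $Z$.
By Lemma \ref{lem:Continuous}, it induces a map $\phi:P^{hC_2}\to P$.
If $t\neq-\infty$, we set $V=\pi_tP$.
Then $\pi_t(P^{hC_2})=V^{C_2}$, and we also write $\phi$ for the induced homomorphism $V^{C_2}\to V$.

\begin{proposition}
\label{prop:Top}
We have $HL_n(R,M)=0$ for $n\geq t$.
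If $t\neq-\infty$, then there is an exact sequence
$$0\to HL_{t-1}(R,M)\to V^{C_2}\stackrel{1-\phi}{\longrightarrow}V\to HL_{t-2}(R,M).$$
\end{proposition}

\begin{proof}
By Proposition \ref{prop:Relative}, we have $HL_n=\pi_{n+1}E$.
By Lemma \ref{lem:Continuous}, $E$ is the fibre of the difference of the forgetful map $P^{hC_2}\to P$ and $\phi$.
Both $P$ and $P^{hC_2}$ are $t$-truncated.
\end{proof}

We denote by $C'$, $P'$ and $V'$ the objects attached to $(R[x],M[x])$.
Multiplication by $x$ on $M[x]$ commutes with the involution.
So, it induces an equivariant endomorphism $x$ of $B(X,X)$ and of $P'$.
Through $B(X,X)^{tC_2}$, it also induces an $R[x]$-linear endomorphism $\mu$ of $C'$.
On $P'$ we have the commuting operators
$$x,\hspace{4ex}a=\mu\boxtimes1,\hspace{4ex}b=1\boxtimes\mu,\hspace{4ex}\text{with}\hspace{2ex}\iota a=b\iota.$$

\begin{lemma}
\label{lem:Cartier}
The pair $(R[x],M[x])$ satisfies (\ref{eq:Flat}), and $t(R[x],M[x])=t$.
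If $t\neq-\infty$, then
$$V'=V[x]\oplus aV[x]\oplus bV[x]\oplus abV[x].$$
Grade this group by giving $V$ weight $0$, the operators $a$ and $b$ weight $1$, and $x$ weight $2$.
Then $\phi$ annihilates the invariant elements of odd weight, and it sends invariant elements of weight $2k$ to elements of weight $k$.
\end{lemma}

\begin{proof}
For a complex $X$ of finitely generated projective $R[x]$-modules, pulling back forms along $x:X\to X$ is multiplication of their values by $x^2$.
This is a natural and equivariant equality of chain maps on $B(X,X)$.
By the Yoneda lemma, the element $x\in R[x]$ therefore acts on $C'$ as $\mu^2$.
Since the operator $x$ on $P'$ is $1\boxtimes x$, we obtain $b^2=x$.

We have $\hat H^i(C_2,M[x])=\hat H^i(C_2,M)[x]$, on which $\mu$ is multiplication by the variable.
So, if $j:R[x]\otimes_RC\to C'$ is the base change map, then
$$(j,\mu j):(R[x]\otimes_RC)^{\oplus2}\longrightarrow C'$$
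is an equivalence.
This proves (\ref{eq:Flat}) for $R[x]$ and shows that $P'$ is the sum of four copies of $P[x]$, indexed by $1,a,b,ab$.
The claims on $t$ and $V'$ follow.

For $v\in V'$ and $w\in(V')^{C_2}$, we have
$$\phi(v+\iota v)=0,\hspace{4ex}\phi(xw)=b\,\phi(w),\hspace{4ex}\phi(abw)=a\,\phi(w).$$
The first equation holds because $\lambda$ factors through the Tate construction, in which transfers vanish.
The second holds because $\lambda(xq)=\mu\circ\lambda(q)$, by the definition of $\mu$.
The third is naturality of $(Z\boxtimes Z)^{hC_2}\to Z\boxtimes C'$ in $Z$, extended to ind-objects and applied to $\mu:C'\to C'$.

The part of $V'$ of weight $2k+1$ is $x^kaV\oplus x^kbV$, and $\iota$ exchanges the two summands.
Its invariant elements thus have the form $v+\iota v$, and $\phi$ annihilates them.
An invariant element of weight $2k$ is a sum $x^kv+x^{k-1}abw$ with $v,w\in V^{C_2}$, where the second term is absent for $k=0$.
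Its image under $\phi$ is $b^k\phi(v)+b^{k-1}a\,\phi(w)$.
This has weight $k$, since $b^2=x$ and since $\phi(v),\phi(w)\in V$ by naturality in the ring.
\end{proof}

For a functor $F$ to abelian groups, we denote by $NF(R,M)$ the cokernel of the split injection $F(R,M)\to F(R[x],M[x])$.

\begin{proposition}
\label{prop:Nil}
We have $NHL_n(R,M)=0$ for $n>t-2$.
If $t\neq-\infty$, then $NHL_{t-2}(R,M)$ contains an infinite direct sum of copies of the non-zero group $V$.
\end{proposition}

\begin{proof}
The groups vanish for $n\geq t$, by Proposition \ref{prop:Top} and Lemma \ref{lem:Cartier}.
So, assume $t\neq-\infty$, and let $V_+\subset V'$ be the sum of the parts of positive weight.
The sequence of Proposition \ref{prop:Top} for $R$ is a retract of the one for $R[x]$.
The quotient is an exact sequence
$$0\to NHL_{t-1}(R,M)\to V_+^{C_2}\stackrel{1-\phi}{\longrightarrow}V_+\to NHL_{t-2}(R,M).$$
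Let $0\neq w\in V_+^{C_2}$.
By Lemma \ref{lem:Cartier}, $w$ and $(1-\phi)w$ have the same component of highest weight.
In particular, $1-\phi$ is injective.
Moreover, that component is non-zero and invariant, whereas $x^kaV$ contains no non-zero invariant element.
Hence, the image of $1-\phi$ meets $aV[x]$ trivially, and $aV[x]$ injects into $NHL_{t-2}(R,M)$.
\end{proof}

\begin{remark}
For $R=M=\Z$, we have $t=-3$.
Since $L^{gs}_n$ is quadratic $L$-theory for $n\leq-3$ \cite{CDH+III}, Proposition \ref{prop:Nil} recovers the known facts that $\mathrm{UNil}_n(\Z)$ vanishes for $n\equiv0,1\bmod4$ and is not finitely generated for $n\equiv3\bmod4$; see \cite{CR05}.
\end{remark}

\section{Depth of the invariants}
\label{sec:depth}

{\em In this section and the next, $R$ is a regular Noetherian commutative ring of finite Krull dimension with involution $\sigma$, and $A=R^\sigma$.}
Condition (\ref{eq:Flat}) holds because $R$ has finite global dimension.
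\vspace{1ex}

For a complex $K$ of $R$-modules with $\sup K<\infty$ and a prime $\p$ of $R$, let $\depth_\p K$ be the smallest $i$ for which the local cohomology group $H^i_\p(K_\p)$ is non-zero, or $\infty$ if there is none.
The following formulas are standard (compare \cite{Fox79}) and require no finite generation.

\begin{lemma}
\label{lem:Foxby}
Let $K$, $K'$ be complexes of $R$-modules with $\sup K,\sup K'<\infty$.
Then
$$-\sup K=\inf_\p\depth_\p K,\hspace{4ex}\depth_\p(K\otimes_RK')=\depth_\p K+\depth_\p K'-\hgt\p.$$
\end{lemma}

\begin{proof}
We have $\depth_\p K\geq-\sup K$, with equality when $\p$ is associated to the highest homotopy module of $K$.
For the second formula, let $k$ be the residue field of $\p$.
Then $k\otimes_RK\simeq k\otimes_RR\Gamma_\p K_\p$.
Resolve $k$ by a Koszul complex of length $\hgt\p$.
Since a non-zero $\p$-power torsion $R_\p$-module has non-zero socle, we find
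$$\sup(k\otimes_RK)=\hgt\p-\depth_\p K.$$
Now apply the K\"unneth formula over $k$.
\end{proof}

Let $\p=(y_1,\dots,y_l)$ be a wild prime, and let $\q=\p\cap A$.
Then $\sigma\p=\p$, and $R_\q=R_\p$.
The elements $y_i\bar y_i$ and $y_i+\bar y_i$ generate an ideal with radical $\p$ in $R$, and hence an ideal with radical $\q$ in $A$.
We define local cohomology $H^*_\q$ over $A$ by the \v{C}ech complex on these elements.
For $R$-modules it agrees with $H^*_\p$.
As in the introduction, $\depth_\p M^\sigma$ denotes the smallest $i$ with $H^i_\q((M^\sigma)_\q)\neq0$, or $\infty$.
This is the usual depth when $A$ is Noetherian and $R$ is finite over $A$.

\begin{lemma}
\label{lem:TwoStructures}
For a wild prime $\p$, there is a long exact sequence
$$\cdots\to H^i_\q((M^\sigma)_\q)\to H^i_\q((M^{hC_2})_\q)\to H^i_\p(C_\p)\to H^{i+1}_\q((M^\sigma)_\q)\to\cdots,$$
and $H^i_\q((M^{hC_2})_\q)=0$ for $i<\hgt\p$.
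\end{lemma}

\begin{proof}
The spectrum $C$ is a module over the commutative ring spectrum $S=\tau_{\geq0}R^{tC_2}$.
Its $R$-module structure is obtained by restriction along the Tate valued norm $R\to S$, which is $r\mapsto r\bar r$ on $\pi_0$ \cite[\S3.2]{CDH+I}.
Restriction along the canonical map $A\to S$ makes $C$ into an $A$-module, and as such it is the cofibre of $M^\sigma\to M^{hC_2}$.

Localisations and \v{C}ech complexes of $C$ depend only on the images in $\pi_0S=\hat H^0(C_2,R)$ of the elements involved.
Inverting $R-\p$ and inverting $A-\q$ have the same effect, since norms of elements of $R-\p$ lie in $A-\q$ and the norm of an element of $A$ is its square.
The image of $y_i\in R$ is the image of $y_i\bar y_i\in A$, and the image of $y_i+\bar y_i\in A$ is zero.
Hence, $H^*_\p(C_\p)=H^*_\q(C_\q)$, which gives the exact sequence.

Homotopy fixed points commute with localisation of the discrete module $M$.
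So, $R\Gamma_\q((M^{hC_2})_\q)\simeq(R\Gamma_\p M_\p)^{hC_2}$.
The last claim follows because $M_\p$ is free over the regular local ring $R_\p$.
\end{proof}

\begin{proposition}
\label{prop:Depth}
For a wild prime $\p$, put $t_\p=\hgt\p-2\depth_\p C$.
\begin{enumerate}
\item
The number $t(R,M)$ is the supremum of the $t_\p$ over all wild primes.
\item
We have $\depth_\p M^\sigma\geq\min(2,\hgt\p)$.
\item
If $\depth_\p M^\sigma<\hgt\p$, then $t_\p=\hgt\p+2-2\depth_\p M^\sigma$.
Otherwise, $t_\p\leq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The $R$-modules $\hat H^i(C_2,M)$ are annihilated by $2$.
They are also annihilated by $r-\bar r$, since $r$ and $\bar r$ have the same norm.
So, $C$ is supported at wild primes.
These are fixed by $\sigma$, so that $C$ and $\bar C=\sigma^*C\otimes_RM^{-1}$ have the same depth there.
Now (1) follows from Lemma \ref{lem:Foxby}.

Put $h=\hgt\p$.
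By Lemma \ref{lem:TwoStructures}, we have
$$H^i_\p(C_\p)\cong H^{i+1}_\q((M^\sigma)_\q)\hspace{4ex}\text{for }i\leq h-2.$$
The left hand side vanishes for $i\leq0$, because $C$ is $(-1)$-truncated.
This proves (2).
If $\depth_\p M^\sigma<h$, then $\depth_\p C=\depth_\p M^\sigma-1$.
Otherwise, $\depth_\p C\geq\max(1,h-1)$, and so $t_\p\leq\min(h-2,2-h)\leq0$.
\end{proof}

\begin{corollary}
\label{cor:Trivial}
Let $R$ be a domain in which $2$ is not a unit, and let the involutions on $R$ and $M$ be trivial.
Then $t(R,M)=-2$ if $2=0$ in $R$, and $t(R,M)=-3$ otherwise.
\end{corollary}

\begin{proof}
If $2=0$, then $\pi_iC=M$ for all $i<0$.
Otherwise, $\pi_iC$ is $M/2M$ for even $i<0$ and zero for odd $i$.
In both cases $R$ acts through squares, which does not change local cohomology.
At a prime $\p\ni2$ of height $h$, the non-zero modules $\pi_iC$ thus have depth $h$ in the first case and $h-1$ in the second.
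So, $\depth_\p C=h+1$ and $t_\p=-h-2$ in both cases.
The smallest value of $h$ is $0$ and $1$, respectively.
\end{proof}

\section{Localisation and d\'evissage}

For a $\sigma$-stable closed subset $Y\subset\Spec R$, we denote by $D^p(R\on Y)$ the category of perfect complexes supported on $Y$, and by $L^s(R\on Y)$ its $L$-theory with respect to $\Q^s$.
We leave out $M$ where it is understood, and we use the same letter for a closed subset and its preimages.

\begin{lemma}
\label{lem:Localisation}
For $s\in A$, there is a fibre sequence
$$L^s(R\on Y\cap V(s))\to L^s(R\on Y)\to L^s(R[s^{-1}]\on Y).$$
For a multiplicative set $S\subset A$, we have $L^s(S^{-1}R\on Y)\simeq\colim_{s\in S}L^s(R[s^{-1}]\on Y)$.
\end{lemma}

\begin{proof}
The Verdier quotient of $D^p(R\on Y)$ by $D^p(R\on Y\cap V(s))$ is obtained by inverting $s$ on mapping spectra.
So, it is a full subcategory of $D^p(R[s^{-1}]\on Y)$.
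By regularity, the latter is generated as a stable category by the finitely generated modules supported on $Y$.
These extend to $R$, and hence the two categories agree.

The natural endomorphism $s$ of the identity functor acts on $\Q^s(X)$ through multiplication by $s^2$ on $M$.
Since $B(X,X)$ is bounded, the colimit of $\Q^s(X)$ along this map is $\Q^s(X[s^{-1}])$.
As $s$ is invertible in the quotient category, it follows that the left Kan extension of $\Q^s$ to the quotient is the symmetric structure of $R[s^{-1}]$.
Thus, we have a Poincar\'e-Verdier sequence.
The same boundedness shows that $(D^p(S^{-1}R\on Y),\Q^s)$ is the filtered colimit of the Poincar\'e categories $(D^p(R[s^{-1}]\on Y),\Q^s)$.
\end{proof}

By a {\em local theory} we mean a functor that assigns a spectrum $F(A'\on Y)$ to each localisation $A'$ of $A$ and each closed subset $Y\subset\Spec A'$, and that has the two properties of Lemma \ref{lem:Localisation}.
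The cofibre of a map of local theories is a local theory.

\begin{lemma}
\label{lem:Points}
If $F$ is a local theory with $F(A_\q\on\q)=0$ for all primes $\q$ of $A$, then $F(A\on Y)=0$ for all $Y$.
\end{lemma}

\begin{proof}
The space $\Spec A$ is Noetherian, being a quotient of $\Spec R$.
The claim is clear for $Y=\emptyset$, and we can assume it for all proper closed subsets of $Y$.
Let $\q$ be a generic point of $Y$.
For $s\notin\q$, the subset $Y\cap V(s)$ is proper, so that $F(A\on Y)\simeq F(A[s^{-1}]\on Y)$.
The colimit over all such $s$ is $F(A_\q\on\q)=0$.
\end{proof}

The next lemma is known; see \cite[\S1.3]{CDH+III} and \cite[\S6]{QSS79}.
We recall the argument.

\begin{lemma}
\label{lem:Heart}
Let $\cC$ be a stable category with a bounded $t$-structure and a duality that preserves the heart $\cA$.
Then the odd symmetric $L$-groups of $\cC$ vanish, and the even ones are the Witt groups of symmetric and skew-symmetric forms in $\cA$.
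If all objects of $\cA$ have finite length, then these are also the Witt groups of the subcategory of semi-simple objects.
\end{lemma}

\begin{proof}
Shifting $\Q^s$ by two amounts to changing the sign of the symmetry.
So, it suffices to consider $L^s_{-1}$ and $L^s_0$.
For every object $X$, the spectrum $\Q^s(\tau_{\geq1}X)$ is $(-2)$-truncated.
If $X$ is Poincar\'e for $(\Q^s)^{[1]}$, it follows that $\tau_{\geq1}X\to X$ is a Lagrangian.
If $X$ is Poincar\'e for $\Q^s$, then surgery along $\tau_{\geq1}X\to X$ replaces $X$ by $\pi_0X$.
A Lagrangian $U\to X$ gives an exact sequence $\pi_0U\to\pi_0X\to D\pi_0U$, so the image of $\pi_0U$ is a Lagrangian in $\pi_0X$.
Hence, $\pi_0$ is inverse to the map $W(\cA)\to L^s_0(\cC)$.

The last statement is the Jordan-H\"older theorem for forms \cite[\S6]{QSS79}: if $U$ is a maximal totally isotropic subobject of a non-degenerate form in $\cA$, then $U^\perp/U$ is semi-simple, and its isometry class depends only on the Witt class of the form.
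\end{proof}

Let $R\to R_1$ be a surjection of regular rings with involution whose kernel has pure height $c$.
The complex $M_1=\hom_R(R_1,M)$ is the $c$-fold desuspension of an invertible $R_1$-module with involution.
For perfect complexes $X$, $X'$ over $R_1$, the map
$$\hom_{R_1}(X\otimes_{R_1}\sigma^*X',M_1)\simeq\hom_R(X\otimes_{R_1}\sigma^*X',M)\longrightarrow\hom_R(X\otimes_R\sigma^*X',M)$$
is compatible with the symmetries.
It identifies the dualities, because $\hom_{R_1}(X,M_1)\simeq\hom_R(X,M)$.
So, restriction of scalars is a Poincar\'e functor for the symmetric structures.
It commutes with localisation and with adjoining the variable $x$.

\begin{proposition}[D\'evissage]
\label{prop:Devissage}
Restriction of scalars induces an equivalence
$$L^s(R_1,M_1)\stackrel{\sim}{\longrightarrow}L^s(R\on\Spec R_1).$$
\end{proposition}

\begin{proof}
Both sides extend to local theories.
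By Lemma \ref{lem:Points}, we can localise at a prime $\q$ of $A$ with $(R_1)_\q\neq0$ and take supports in $\q$.
The maximal ideals of $R_\q$ are conjugate under $\sigma$, so they have the same height $h$.
Both categories now consist of bounded complexes with homology of finite length, and in both the duality $\Sigma^hD$ preserves the heart.
Restriction of scalars is an equivalence on semi-simple objects.
We conclude by Lemma \ref{lem:Heart}.
\end{proof}

\begin{lemma}
\label{lem:Field}
If $k$ is a field with involution, then $L^s(k,M)\simeq L^s(k[x],M[x])$.
\end{lemma}

\begin{proof}
The map is split injective.
Replacing the involution on $M$ by its negative shifts $L^s$ by two.
So, it suffices to prove surjectivity in degrees $0$ and $-1$, for every $M$.

We have $t(k[x],M[x])=t(k,M)\leq-2$.
By Proposition \ref{prop:Top}, the group $L^s_0(k[x])$ is $L_0^{gs}(k[x])$, which is the classical Witt group \cite[\S1.2]{CDH+III}.
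We use Hermite's argument, as in Harder's theorem.
After choosing a basis of $M$, let $f$ be a non-degenerate anisotropic $k(x)$-valued Hermitian form on a free $k[x]$-module of rank $n\geq1$.
Let $v\neq0$ be a vector for which $\deg f(v,v)$ is minimal; it is unimodular.
We claim that $n\deg f(v,v)\leq\deg\det f$.
Indeed, every non-zero vector $w'$ in the orthogonal projection of the module to $v^\perp$ lifts to a vector $w=w'+ev$ with $\deg e<0$.
From $f(w,w)=f(w',w')+e\bar ef(v,v)$ we get $\deg f(w',w')\geq\deg f(v,v)$, and the claim follows by induction on $n$.
Thus, a unimodular form over $k[x]$ of positive rank is isotropic or represents a non-zero constant.
By induction on the rank, its Witt class comes from $k$.

In degree $-1$, we have $L^s_{-1}(k(x))=0$ by Lemma \ref{lem:Heart}.
By Lemmas \ref{lem:Localisation} and \ref{lem:Heart}, the group $L^s_{-1}(k[x])$ is therefore generated by non-degenerate linking forms
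$$\ell:U\times U\to M(x)/M[x]$$
on $k[x]$-modules $U$ of finite length.
Let $\xi$ be the action of $x$ on $U$, and let $f(u,v)$ be the coefficient of $x^{-1}$ in the expansion of $\ell(u,v)$ at infinity.
Then
$$\ell(u,v)=\sum_{i\geq0}f(\xi^iu,v)x^{-i-1}=f((x-\xi)^{-1}u,v).$$
So, $f$ is a non-degenerate Hermitian form over $k$ for which $\xi$ is self-adjoint.
Up to sign, $\ell$ is the boundary of the Hermitian form $f((x-\xi)u,v)$ on the free module $k[x]\otimes_kU$.
A boundary is metabolic in $D^p(k[x])$, and hence $L^s_{-1}(k[x])=0$.
\end{proof}

\begin{proposition}
\label{prop:LsHtpy}
The map $L^s(R,M)\to L^s(R[x],M[x])$ is an equivalence.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:Points}, it suffices to consider $L^s(R_\q\on\q)\to L^s(R_\q[x]\on\q)$.
Let $k$ be the quotient of $R_\q$ by its Jacobson radical.
By Proposition \ref{prop:Devissage}, applied to $R_\q\to k$ and $R_\q[x]\to k[x]$, our map is a shift of $L^s(k)\to L^s(k[x])$ for some invertible $k$-module with involution.
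If $k$ is a field, this is an equivalence by Lemma \ref{lem:Field}.
Otherwise, $k$ is a product of two fields that are exchanged by $\sigma$.
Then both categories are hyperbolic, and both spectra vanish.
\end{proof}

\section{Agreement and Homotopy invariance}

\begin{theorem}
\label{thm:MainLText}
Let $R$ be an associative ring and $M$ an invertible module with involution whose Tate cohomology modules have finite flat dimension over $R$.
Let $t=t(R,M)$.
Then $L^{gs}_n(R,M)\to L^s_n(R,M)$ is an isomorphism for $n>t$ and a monomorphism for $n=t$.
The same holds for $GW^{[r]}_{n+r}(R,M)\to KO^{[r]}_{n+r}(R,M)$.
\end{theorem}

\begin{proof}
The first statement is Proposition \ref{prop:Top}.
For every Poincar\'e category, there is a natural fibre sequence \cite[Main Theorem]{CDH+II}
\begin{equation}
\label{eq:Fund}
K(\cC,\Q^{[r]})_{hC_2}\to GW(\cC,\Q^{[r]})\to L(\cC,\Q^{[r]})\simeq\Sigma^rL(\cC,\Q).
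\end{equation}
Its first term is the same for $\Q^{gs}$ and $\Q^s$.
Hence, the fibre of $GW^{[r]}\to KO^{[r]}$ is $\Sigma^rHL$.
\end{proof}

\begin{theorem}
\label{thm:RangeText}
Let $R$ be a regular Noetherian commutative ring of finite Krull dimension with involution, and let $t=t(R,M)$.
Then the conclusions of Theorem \ref{thm:MainLText} hold.
Moreover, the group
$$NGW^{[r]}_{n+r}(R,M)\cong NL^{gs}_n(R,M)$$
vanishes for $n>t-2$.
If $t\neq-\infty$, then it is not finitely generated for $n=t-2$.
\end{theorem}

\begin{proof}
Theorem \ref{thm:MainLText} applies because $R$ has finite global dimension.
Since $K(R)\simeq K(R[x])$ \cite{Qui73}, the sequence (\ref{eq:Fund}) gives the displayed isomorphism.
By Proposition \ref{prop:LsHtpy}, we have $NL^{gs}_n\cong NHL_n$.
Now apply Proposition \ref{prop:Nil}.
\end{proof}

\begin{theorem}
\label{thm:CriterionText}
Let $R$ be as in Theorem \ref{thm:RangeText}.
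The following are equivalent.
\begin{enumerate}
\item
The map $\GW(R,M)\to\GW(R[x],M[x])$ is an equivalence.
\item
The map $\GW(R,M)\to\GW(R[x_1,\dots,x_n],M[x_1,\dots,x_n])$ is an equivalence for all $n$.
\item
$t(R,M)\leq1$.
\item
$2\depth_\p M^\sigma>\hgt\p$ for every wild prime $\p$ of positive height.
\end{enumerate}
These conditions hold if $\dim R\leq3$.
\end{theorem}

\begin{proof}
We have $\GW=\Omega^\infty GW^{[0]}$, by \cite{HS21}.
So, (1) says that $NGW^{[0]}_n(R,M)=0$ for all $n\geq0$.
By Theorem \ref{thm:RangeText}, this holds if and only if $t-2<0$, which is (3).
Since $t$ does not change when we adjoin a variable (Lemma \ref{lem:Cartier}), (3) is also equivalent to (2).

Let $\p$ be a wild prime.
If $\depth_\p M^\sigma\geq\hgt\p$, then $t_\p\leq0$ and $\p$ does not violate (4).
Otherwise, $\p$ has positive height, and $t_\p\leq1$ if and only if $2\depth_\p M^\sigma>\hgt\p$.
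Both statements follow from Proposition \ref{prop:Depth}(3), and so (3) and (4) are equivalent by Proposition \ref{prop:Depth}(1).
By Proposition \ref{prop:Depth}(2), no prime of height at most $3$ violates (4).
\end{proof}

\begin{corollary}
\label{cor:SwapText}
Let $k$ be $\Z$ or $\F_2$, and let $R_m=k[z_1,\bar z_1,\dots,z_m,\bar z_m]$.
Put $m_0=5$ if $k=\Z$, and $m_0=4$ if $k=\F_2$.
If $m<m_0$, then $\GW(k)\simeq\GW(R_m)\simeq\GW(R_m[x])$.
If $m\geq m_0$, then the cokernel of $W(R_m)\to W(R_m[x])$ is not finitely generated.
\end{corollary}

\begin{proof}
The involution permutes the monomials, and the fixed ones are the monomials in the $z_i\bar z_i$.
So, $\hat H^j(C_2,R_m)=\hat H^j(C_2,k)[z_1\bar z_1,\dots,z_m\bar z_m]$.
When this group is non-zero, it is isomorphic as an $R_m$-module to $R_m/J$, where
$$J=(2,z_1-\bar z_1,\dots,z_m-\bar z_m).$$
The ideal $J$ is generated by a regular sequence of length $c=m+1$ if $k=\Z$, and $c=m$ if $k=\F_2$.
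So, the last non-zero group $\Tor_i(R_m/J,R_m/J)$ occurs for $i=c$.
The highest homotopy module of $C$ is in degree $-2$ for $\Z$ and in degree $-1$ for $\F_2$.
Hence, $t(R_m)=c-4=m-3$ in the first case and $t(R_m)=c-2=m-2$ in the second.

If $m<m_0$, then $t\leq1$ and $\GW(R_m)$ is homotopy invariant.
The homomorphism $R_m\to R_m[x]$ given by $z_i\mapsto xz_i$ and $\bar z_i\mapsto x\bar z_i$ respects the involutions.
Evaluating it at $x=0$ and $x=1$ shows that $\GW(k)\simeq\GW(R_m)$.
If $m=m_0$, then $t=2$, and $NW(R_m)=NL_0^{gs}(R_m)$ is not finitely generated, by Theorem \ref{thm:RangeText}.
For $m>m_0$, the ring with involution $R_{m_0}$ is a retract of $R_m$.
\end{proof}

\begin{remark}
For $R=\F_2[\Z^d]$ with the involution $g\mapsto g^{-1}$, every Tate cohomology module is the residue field $\F_2$ of the augmentation ideal.
So, $t=d-2$, in agreement with \cite[Example 1.3.11]{CDH+III}.
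The case $d=4$ shows that the bound $\dim R\leq3$ in Theorem \ref{thm:CriterionText} cannot be improved.
\end{remark}

\begin{remark}
Denote by $-M$ the module $M$ with the negative of its involution.
The $K$-theory spaces of even and of quadratic $M$-valued forms are $\Omega^\infty GW^{[2]}(R,-M)$ and $\Omega^\infty GW^{[4]}(R,M)$ \cite{CDH+II}, \cite{HS21}.
By Theorem \ref{thm:RangeText}, for regular $R$ as above the first is homotopy invariant if and only if $t(R,-M)\leq-1$, and the second if and only if $t(R,M)\leq-3$.
\end{remark}

\end{document}
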